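\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\grid}{\mathrm{grid}}
\newcommand{\pro}{\mathrm{pro}}
\newcommand{\cube}{\mathrm{cube}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Linear-Time Approximation Scheme for Euclidean $k$-TSP,\\ Without Random Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
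\maketitle

\begin{abstract}
The Euclidean $k$-TSP asks for a shortest tour through at least $k$ out of $n$ given points of $\R^d$, where $d\ge2$ is fixed.

We compute a $(1+\eps)$-approximate tour in expected time $2^{O(1/\eps^{d-1})}\cdot n$. This removes the factor $(\log n)^{2d^2\cdot 2^d}$ from the bound of van Wijland and Zhou [SoCG 2024]. Randomness is used only to round the input, and it can be avoided at an additive cost of $O(n\log(n/k))$. Taking $k=n$, we obtain a deterministic approximation scheme for the Euclidean TSP with running time $2^{O(1/\eps^{d-1})}\cdot n$. This answers a question of Kisfaludi-Bak, Nederlof, and W\k{e}grzycki [FOCS 2021].
\end{abstract}

\section{Introduction}

An instance of the Euclidean $k$-traveling salesman problem ($k$-TSP) consists of $n$ points of $\R^d$, where $d\ge 2$ is fixed, and an integer $k$ with $1\le k\le n$. One has to choose $k$ of the points and a tour through them so that the tour is as short as possible. The case $k=n$ is the Euclidean TSP.

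Arora~\cite{Aro98} gave a randomized approximation scheme for the $k$-TSP with running time $nk(\log n)^{O(1/\eps^{d-1})}$. To our knowledge, the best bound so far is
\[n\cdot 2^{O(1/\eps^{d-1})}\cdot(\log n)^{2d^2\cdot 2^d},\]
due to van Wijland and Zhou~\cite{WZ24}. Their algorithm is Monte Carlo, and they state a derandomization that costs a factor $O(n^d)$.

More is known for the TSP. For fixed $\eps$, Rao and Smith~\cite{RS98} reached time $O(n\log n)$, also deterministically, and Bartal and Gottlieb~\cite{BG13} reached randomized time $O(n)$. Kisfaludi-Bak, Nederlof, and W\k{e}grzycki~\cite{KNW} obtained randomized time $2^{O(1/\eps^{d-1})}n\log n$, and asked for a deterministic algorithm with running time $2^{O(1/\eps^{d-1})}n$. M\"omke and Zhou~\cite{MZ24} achieved that running time with a randomized algorithm. The schemes of~\cite{RS98,KNW,MZ24} place their portals with the help of a light spanner or a tour of \emph{all} the points. In the $k$-TSP, such a structure can be far longer than the optimum.

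We extend the bound of~\cite{MZ24} to every $k$, and we eliminate the random shift.

\begin{theorem}\label{thm:main}
Fix $d\ge2$, and let $0<\eps<1$. A $(1+\eps)$-approximate solution to the Euclidean $k$-TSP can be computed
\begin{enumerate}
\item[(i)] by a Las Vegas algorithm in expected time $2^{O(1/\eps^{d-1})}\cdot n$;
\item[(ii)] deterministically in time $2^{O(1/\eps^{d-1})}\cdot n+O(n\log(n/k))$;
\item[(iii)] deterministically in time $2^{O(1/\eps^{d-1})}\cdot n$, if the coordinates are integers of absolute value $n^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For every fixed $d\ge 2$, the Euclidean TSP has a deterministic $(1+\eps)$-approximation algorithm with running time $2^{O(1/\eps^{d-1})}\cdot n$.
\end{corollary}

As in~\cite{BG13,MZ24}, the model is the real RAM with the floor function; see Section~\ref{sec:notation}. Two questions are left open. First, we do not remove the additive term in (ii) for real inputs with $k=o(n)$. Doing so for $k=2$ would give a deterministic linear-time algorithm for element distinctness. Second, we do not prove that the dependence on $\eps$ is optimal. It matches the Gap-ETH lower bound of~\cite{KNW}, but recent preprints claim to refute ETH, and hence Gap-ETH; see~\cite{OAI26} and the discussions in~\cite{Bar26,BDF26}. None of our results depends on these hypotheses.

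We now outline the proof of Theorem~\ref{thm:main}.

The partition theorem (Theorem~\ref{thm:partition}) reduces the problem to instances with polynomially bounded integer coordinates. This step accounts for the randomness in (i) and for the additive term in (ii). See Section~\ref{sec:partition}.

The dynamic programming theorem (Theorem~\ref{thm:DP}) solves such instances deterministically. The logarithmic factors in~\cite{WZ24} arise mainly because positions and lengths are rounded at each of $\log n$ levels, always with the same relative precision. We let the precision depend on the input. Every cell receives a \emph{thickness} $h$, which bounds the number of levels one must descend before the points of the cell are too sparse to cover a curve crossing it. The cells of thickness $h$ met by the optimal tour have total side length $O(h\cdot\opt)$, while the number of cells of thickness $h$ decays exponentially in $h$. With a precision polynomial in $h/\eps$, the rounding errors are therefore summable and the total work is linear; see Sections~\ref{sec:prelim} and~\ref{sec:plans}. The same precision lets the dynamic program try polynomially many positions for every cut. A potential function shows that one of these positions is as good as a random one, up to a summable error; see Section~\ref{sec:structure}.

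Several ingredients come from earlier work. Patching is due to Arora~\cite{Aro98}. Our potential function is a local form of the proximity analysis behind the sparsity-sensitive patching of~\cite{KNW}. Indexing the tables by rounded lengths, called budgets, follows~\cite{WZ24}, who in turn credit~\cite{KR07}. As in~\cite{KNW,WZ24}, the tables are pruned by the rank-based approach of~\cite{BCKN15}. Dynamic programs that choose their own cuts appear in~\cite{Aro96,Mit99,BGK16}.

Parts (i) and (ii) of Theorem~\ref{thm:main} follow by combining Theorems~\ref{thm:partition} and~\ref{thm:DP}. Part (iii) is a special case of Theorem~\ref{thm:DP}, after a translation.

\section{Notations}\label{sec:notation}

The input $P$ is a multiset of $n$ points, whose distinct elements are called \emph{locations}. We write $w(\cdot)$ for Euclidean length and $\opt$ for the length of an optimal tour. \emph{Distances and diameters refer to the maximum norm $\|\cdot\|$.} Logarithms are in base $2$, and hidden constants may depend on $d$. A \emph{box} is a product $R=\prod_j[\alpha_j,\beta_j)$ of nonempty half-open intervals. Its closure is $\overline R$, and its \emph{facets} are the $2d$ closed facets of $\overline R$.

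We use a real RAM with square roots, the floor function, and the usual operations on integers of $O(\log(n/\eps))$ bits. The deterministic algorithms take the floor only of numbers bounded by $(n/\eps)^{O(1)}$. The Las Vegas algorithm also uses unrestricted floors and hashing of points and grid cells in constant expected time, for the sake of the grid techniques of~\cite{HR15}.

\begin{definition}[well-rounded instance]
An instance with $O(n)$ points is \emph{well-rounded} if its points lie in $\{0,\dots,L\}^d$ for some $L=(n/\eps)^{O(1)}$.
\end{definition}

\section{Partitioning Into Subinstances}\label{sec:partition}

\begin{theorem}[partition theorem]\label{thm:partition}
Given an instance of the Euclidean $k$-TSP, one can either find a solution of length zero, or construct a well-rounded instance whose $(1+\eps/2)$-approximate solutions can be converted in linear time into $(1+\eps)$-approximate solutions of the given instance. This takes $O(n\log(2n/k))$ time deterministically, or $O(n)$ expected time.
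\end{theorem}

This section is devoted to the proof. The randomized bound uses the following result, as does~\cite{WZ24}. The deterministic bound uses coordinate quantiles, in the spirit of~\cite{HM05}.

\begin{lemma}[{\cite[Corollary 4.18]{HR15}}]\label{lem:ball}
Let $\rho^*$ be the radius of the smallest Euclidean ball containing $k$ points of $P$. A number $\rho\in[\rho^*,2\rho^*]$ can be computed in $O(n)$ expected time.
\end{lemma}

\begin{lemma}\label{lem:groups}
Within the time bounds of Theorem~\ref{thm:partition}, one can either find $k$ coincident points, or compute a number $A$ with $0<\opt\le A\le 2dn\cdot\opt$ together with sub-multisets of $P$, called \emph{groups}, such that the groups have total size $O(n)$, each group has diameter at most $2nA$, and some group contains the points of an optimal tour.
\end{lemma}

\begin{proof}
\emph{Randomized algorithm.} Hash the points to detect $k$ coincident ones. If there are none, let $A=2k\rho$, with $\rho$ from Lemma~\ref{lem:ball}. The bounds on $A$ follow from $2\rho^*\le\opt\le 2k\rho^*$. The groups are the nonempty intersections of $P$ with the cubes $A\cdot(a+[0,2)^d)$, $a\in\Z^d$, and they are found by hashing. Each point lies in $2^d$ groups, and each set of diameter at most $A$ lies in one of these cubes.

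\emph{Deterministic algorithm.} In each direction, call \emph{markers} the coordinates of ranks $k,2k,\dots,\lfloor n/k\rfloor k$. Recursive median selection finds them in $O(n\log(2n/k))$ time. Binary search finds the nearest marker of every point in every direction within the same time. For $a\ge0$, let $V(a)$ be the set of all $x\in\R^d$ that are within $a$ of a marker in every direction. Call $a$ \emph{sufficient} if some connected component of $V(a)$ contains at least $k$ points of $P$. This property is monotone in $a$.

An interval that contains the $j$-th coordinates of $k$ points contains a marker of direction $j$. Hence, for $a\ge\opt$, the bounding box of an optimal tour lies in one component of $V(a)$, and $a$ is sufficient. Every component of $V(a)$ has diameter at most $2an/k$, so a sufficient $a$ satisfies $\opt\le 2dn\cdot a$. Let $a^*$ be the least sufficient value. If $a^*=0$, we have found $k$ coincident points. Otherwise we take $A=2dn\cdot a^*$, and the groups are given by the components of $V(A)$.

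It remains to compute $a^*$. Let $a_p$ be the largest, over the $d$ directions, of the distance from $p$ to its nearest marker. Then $p\in V(a)$ if and only if $a_p\le a$. In each direction, split the sorted markers into runs at the gaps longer than $2a$. Label $p$ by the $d$ runs that contain its nearest markers. Two points of $P\cap V(a)$ lie in the same component exactly when their labels agree. So radix sort finds the components, and tests $a$, in $O(n)$ time.

The labels change only when $a$ reaches half of a gap, and there are at most $dn/k$ gaps. Suppose that $0$ is not sufficient. Binary search over $0$ and the half-gaps finds the largest such value $g$ that is not sufficient, and the next value $g'$ (possibly $\infty$). The labels are constant for $a\in[g,g')$. For every label carried by at least $k$ points, select the $k$-th smallest $a_p$. Then $a^*$ is the minimum of these numbers and $g'$. The total time is $O(n\log(2n/k))$.
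\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Apply Lemma~\ref{lem:groups}. Translate a copy of the $i$-th group so that the lowest corner of its bounding box is $(8nAi,0,\dots,0)$. Round all coordinates down to multiples of $\eps A/(32d^2n^2)$, and take this number as the unit of length. The result is well-rounded, with $L=O(n^4/\eps)$.

Rounding changes the length of a polygon on $k$ points of a group by at most $\eps\cdot\opt/8$. In the original units, a $(1+\eps/2)$-approximate solution of the new instance thus has length at most $(1+\eps/2)(1+\eps/8)\opt<2A$. In particular, it stays within one group. Shortcut it to $k$ points and undo the rounding. The resulting tour has length at most $(1+\eps)\opt$.
\end{proof}

\section{Dynamic Programming}\label{sec:DP}

\begin{theorem}[dynamic programming theorem]\label{thm:DP}
For a well-rounded instance of the Euclidean $k$-TSP, a $(1+\eps)$-approximate solution can be computed deterministically in time $2^{O(1/\eps^{d-1})}\cdot n$.
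\end{theorem}

The proof occupies the remainder of the paper. Let $r$ be a power of two that is sufficiently large in terms of $d$; eventually $r=\Theta(1/\eps)$. Set
\[M:=r^{2d},\qquad \Lambda:=r^{4d}.\]
Radix sort detects a location of multiplicity at least $k$, so we assume that there is none. For the analysis, fix an optimal tour $\pi$. It is a polygon whose vertex set $Q$ is a set of locations of total multiplicity at least $k$. Note that $1\le\diam(Q)\le\opt$.

\subsection{Preliminaries: Cells, Thickness, and Precision}\label{sec:prelim}

A \emph{scale} is a number $\ell=2^i$ with $i\in\Z$. A \emph{cell} of scale $\ell$ is a cube $C=\ell\cdot(a+[0,5)^d)$ with $a\in\Z^d$, and we write $\ell(C)=\ell$. Its \emph{core} is $\ell\cdot(a+[1,4)^d)$. For a point $p$, let $C(p,\ell)$ be the cell for which $p\in\ell\cdot(a+[2,3)^d)$.

Cells of the same scale overlap: each point lies in $5^d$ of them. Halving the sides of a cell splits it into $2^d$ cells of scale $\ell/2$, its \emph{children}. Every $a'\in\Z^d$ can be written uniquely as $2a+5\sigma$ with $a\in\Z^d$ and $\sigma\in\{0,1\}^d$. So every cell has exactly one parent, and the cells form a forest of quadtrees. This is a standard device, cf.\ the three lattice theorem in~\cite{LN19}. The next fact is immediate from the definitions.

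\begin{fact}\label{fact:cells}
\begin{enumerate}
\item[(a)] A box that contains $p$ and has sides at most $\ell$ lies in the core of $C(p,\ell)$.
\item[(b)] If $p$ is in the core of $C$, then $C$ contains all points within distance $\ell(C)$ of $p$, and $C(p,\ell')\subseteq C$ for every scale $\ell'\le\ell(C)/2$.
\item[(c)] Let $\cube(p,\ell):=y+[-\ell/2,\ell/2)^d$, where $y$ is $p$ rounded down to $(\ell/4)\Z^d$. This box contains all points within distance $\ell/4$ of $p$.
\end{enumerate}
\end{fact}

A cell $C$ is \emph{nonempty} if it meets $P$. In that case, let $\delta(C):=\diam(P\cap C)$ and let $p_C$ be the lexicographically first location in $C$. The cell is \emph{active} if $\delta(C)\ge\ell(C)/\Lambda$. It is \emph{branching} if it has at least two nonempty children. Active cells have scales between $1/4$ and $\Lambda L$.

\begin{definition}[mass and thickness]
The \emph{mass} $\mu(C)$ is $0$ if $C$ is empty, and $1$ if $C$ contains exactly one location. Otherwise
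\begin{equation}\label{eq:mass}
\mu(C):=\max\Big\{1,\ \tfrac34\textstyle\sum_{C'\text{ child of }C}\mu(C')\Big\}.
\end{equation}
The \emph{thickness} $h(C)$ of a nonempty cell is the least integer $h$ with $(3/4)^h\mu(C)\le1/32$.
\end{definition}

Observe that \eqref{eq:mass} holds for all nonempty cells, and that $5\le h(C)=\Theta(1+\log\mu(C))$.

\begin{lemma}\label{lem:mass}
\begin{enumerate}
\item[(a)] A cell $C$ has at most $(4/3)^i\mu(C)$ nonempty descendants of scale $2^{-i}\ell(C)$.
\item[(b)] The total mass of the active cells, and hence their number, is $O(n\log\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:mass} by induction on $i$.

For (b), note that a cell of scale at most $1/8$ contains at most one location. The total mass at scale $1/8$ is thus at most $5^dn$. The total mass of the children of a cell $C$ is always at least $\mu(C)$, and it equals $\mu(C)+\mu(C)/3$ when $\mu(C)>1$. Telescoping over the scales gives
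\[\sum_{C:\ \mu(C)>1}\mu(C)\le 3\cdot5^dn .\]
A branching cell has mass at least $3/2$, so there are $O(n)$ branching cells. If $C$ is active, then its smallest descendant containing $P\cap C$ (possibly $C$ itself) is branching and has scale greater than $\ell(C)/(5\Lambda)$. So there are $O(n\log\Lambda)$ active cells, and (b) follows.
\end{proof}

For an integer $h\ge5$, call a cell $C$ \emph{$h$-thin} if $P\cap C$ can be covered by $2^{h-5}$ closed axis-parallel cubes of side $5\cdot2^{-h}\ell(C)$. Inactive cells are $5$-thin. Every nonempty cell $C$ is $h$-thin for $h=h(C)$, by Lemma~\ref{lem:mass}(a) and because $(4/3)^h\mu(C)\le(16/9)^h/32\le2^{h-5}$.

The next lemma is the reason why no factor $\log n$ appears in the errors.

\begin{lemma}[packing]\label{lem:packing}
Let $h\ge5$. The $h$-thin cells of scale at most $8\,\diam(Q)$ whose core meets $Q$ satisfy $\sum_C\ell(C)=O(h\cdot\opt)$.
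\end{lemma}

\begin{proof}
Only $O(1)$ of these cells have scale greater than $\diam(Q)$, and they contribute $O(\opt)$. Let $C$ be any of the others, let $\ell=\ell(C)$, and let $q\in Q$ be in its core. Follow $\pi$ from $q$ until it first reaches distance $\ell/2$ from $q$. Call a point $x$ of this arc \emph{exposed for $C$} if $\dist(x,P)>2^{-h}\ell$.

If a point $x$ of the arc is not exposed, then its nearest location is within distance $\ell$ of $q$, and so belongs to $C$. The non-exposed points are therefore covered by $2^{h-5}$ cubes of side $7\cdot2^{-h}\ell$. The $1$-Lipschitz map $x\mapsto\|x-q\|$ sends the arc onto $[0,\ell/2]$, and it sends the non-exposed points into a set of measure at most $7\ell/32$. Hence the exposed points have total length at least $\ell/4$.

If $x$ is exposed for $C$, then $x\in C$ and $\dist(x,P)<\ell(C)<2^h\dist(x,P)$. So $x$ is exposed for at most $5^dh$ cells. Integrating along $\pi$ shows that their scales sum to at most $4\cdot5^dh\cdot\opt$.
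\end{proof}

The dynamic program moves between active cells as follows.

\begin{definition}[successors]\label{def:succ}
Let $C$ be active, and let $C'$ range over the nonempty cells of scale $\ell(C)/2$ contained in $C$.
\begin{itemize}
\item If $C'$ is active, then $C'$ is a \emph{successor} of $C$.
\item If $C'$ is inactive, $\delta(C')>0$, and $p_{C'}$ is in the core of $C'$, then $C'':=C(p_{C'},\ell'')$ is a \emph{successor} of $C$, where $\ell''$ is the least scale with $\ell''\ge8d\,\delta(C')$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:succ}
Every successor of $C$ is active, is contained in $C$, and has scale at most $\ell(C)/2$. Each active cell has at most $6^d$ successors and is a successor of $O(1)$ cells.
\end{lemma}

\begin{proof}
There are at most $6^d$ choices for $C'$. In the second case of the definition, $\ell''<16d\,\delta(C')\le\ell(C')/2$. By Fact~\ref{fact:cells}(b), we have $C''\subseteq C'$ and $P\cap C''=P\cap C'$. In particular, $C''$ is active.

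A cell is clearly a successor of $O(1)$ cells by the first case. Suppose that $C''$ arises by the second case from $C_1$ via $C_1'$ and from $C_2$ via $C_2'$. Then $P\cap C_1'=P\cap C_2'$. If $\ell(C_2)\le\ell(C_1)/16$, then $C_2$ contains $p_{C_1'}$ and has side at most $\ell(C_1')$, so $C_2\subseteq C_1'$ by Fact~\ref{fact:cells}(b). This gives $\delta(C_2)=\delta(C_2')<\ell(C_2)/\Lambda$, which is impossible since $C_2$ is active. So at most four scales occur, with at most $5^d$ cells each.
\end{proof}

\begin{definition}[precision]
Consider the active cells by decreasing scale. The \emph{precision} $D(C)$ is the least power of two such that $D(C)\ge\Lambda\,h(C)^3$, and $D(C)\ge D(\tilde C)/2$ whenever $C$ is a successor of $\tilde C$. Let $\eta(C):=\ell(C)/D(C)$.
\end{definition}

The second condition ensures that $\eta(C)$ divides $\eta(\tilde C)$ whenever $C$ is a successor of $\tilde C$.

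\begin{lemma}\label{lem:moments}
For every constant $c$, we have $\sum_{C\text{ active}}D(C)^c\le r^{O(1)}n$.
\end{lemma}

\begin{proof}
We may assume that $2^c\ge2\cdot6^d$. For each $C$, either $D(C)\le2\Lambda h(C)^3$, or $C$ is a successor of a cell $\tilde C$ with $D(C)=D(\tilde C)/2$. Hence
\[\sum_CD(C)^c\le\sum_C\big(2\Lambda h(C)^3\big)^c+6^d2^{-c}\sum_CD(C)^c.\]
The last term is at most half of the left-hand side. Since $h(C)^{3c}=O(\mu(C))$, Lemma~\ref{lem:mass}(b) finishes the proof.
\end{proof}

The following lemma is routine, and its proof is in Appendix~\ref{app:cells}.

\begin{lemma}\label{lem:compute}
In time $r^{O(1)}n$ one can compute the active cells, their successors and precisions, and the values $\delta(C')$ and $p_{C'}$ for all cells $C'$ in Definition~\ref{def:succ}.
\end{lemma}

\subsection{Subproblems, Plans, and Budgets}\label{sec:plans}

Let $F$ be a facet of a box and let $\sigma>0$. We denote by $\grid(F,\sigma)$ the set of points of $F$ each of whose coordinates is a multiple of $\sigma$ or an endpoint of the corresponding side of $F$. Every point of $F$ is within distance $\sigma$ of this set. If $F'\subseteq F$ and $\sigma'$ divides $\sigma$, then
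\begin{equation}\label{eq:grid}
\grid(F,\sigma)\cap F'\subseteq\grid(F',\sigma').
\end{equation}

\begin{definition}[subproblem]\label{def:sub}
Let $C$ be an active cell, with $\ell=\ell(C)$ and $\eta=\eta(C)$. A set $Z$ is \emph{fine} on a facet $F$ if $Z=Z_*\cup Z_0\cup\dots\cup Z_{\log r}$, where
\[Z_*\subseteq\grid(F,\eta),\quad|Z_*|\le2,\qquad Z_i\subseteq\grid\Big(F,\frac{\ell}{2^ir}\Big),\quad|Z_i|\le2^d\Big(\frac r{2^i}\Big)^{d-1}.\]
A triple $(C,R,B)$ is a \emph{subproblem} if
\begin{itemize}
\item $R$ is a box in the core of $C$, with corners in $\eta\Z^d$ and side lengths in $[\ell/8,\ell]$;
\item $B$ is the union of a fine set on each facet of $R$ and at most one further point of $\overline R\cap\eta\Z^d$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:count}
Every subproblem has $|B|=O(r^{d-1})$. There are at most $D(C)^{O(1)}2^{O(r^{d-1})}$ subproblems with a given cell $C$, and they can be listed within that time bound.
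\end{lemma}

\begin{proof}
Let $b_i:=2^d(r/2^i)^{d-1}$. Since $d\ge2$, we have $\sum_i(i+1)b_i=O(r^{d-1})$. This bounds $|B|$. The grid for $Z_i$ has at most $(2^ir+2)^{d-1}\le4^{i(d-1)}b_i$ points, so there are at most $(e\cdot4^{i(d-1)})^{b_i}$ choices for $Z_i$. The product over $i$ is $2^{O(r^{d-1})}$. The box and the $O(1)$ remaining points can be chosen in $D(C)^{O(1)}$ ways.
\end{proof}

We describe partial solutions by multigraphs. A \emph{network} is a finite multigraph whose vertices are placed at points of $\R^d$, not necessarily distinct, and whose edges are straight segments. It has \emph{terminals} $B$ if, for each point of the set $B$, one vertex placed there is designated.

A \emph{context} for $B$ is a nonempty multigraph $O$ whose vertex set contains $B$. Let $G\oplus O$ be the disjoint union of $G$ and $O$ in which the two copies of each terminal are identified. We say that $G$ \emph{completes} $O$ if $G\oplus O$ is connected and all its degrees are even. In that case $G$ is \emph{valid}: each of its components contains a terminal, and each of its odd-degree vertices is a terminal.

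\begin{definition}[plan]\label{def:plan}
A \emph{plan} is a finite rooted tree in which each node $v$ carries a subproblem $(C_v,R_v,B_v)$ and is of one of three types.
\begin{itemize}
\item A \emph{leaf} has no children. It may \emph{collect} one location $p\in R_v$, provided that $p$ is the only location in some cell $C'\subseteq C_v$ of scale $\ell(C_v)/2$.
\item A \emph{cut} has two children, both with cell $C_v$. Their boxes are obtained by cutting a side of $R_v$ longer than $\ell(C_v)/2$ at a point in the middle half of that side.
\item A \emph{descent} has one child $u$, where $C_u$ is a successor of $C_v$ and $R_u\subseteq R_v$.
\end{itemize}
Let $U_v$ consist of $B_v$, the sets $B_u$ of the children $u$, and the location collected by $v$, if any. The node also carries a \emph{connector} $K_v$: a loopless multigraph on $U_v$ with at most two edges between any two points.
\end{definition}

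We write $\ell(v)$, $h(v)$, $D(v)$, and so on, for the parameters of $C_v$. The \emph{network $G_v^*$ of $v$} has terminals $B_v$. It is the disjoint union of $K_v$ and the networks $G_u^*$ of the children, where each terminal of $G_u^*$ is identified with the same point of $U_v$. It lies in $\overline{R_v}$. The \emph{count} of $v$ is the total multiplicity of the locations collected in its subtree. These locations are distinct, because distinct leaves have disjoint boxes.

\begin{definition}[budgets]
The \emph{budgets} of an active cell $C$ are the numbers $\eta(C)(1+1/D(C))^i$ for integers $i\ge0$. The budget $s(v)$ of a node $v$ is the least budget of $C_v$ that is at least $w(K_v)+\sum_{u\text{ child of }v}s(u)$.
\end{definition}

Thus $w(G_v^*)\le s(v)$, and
\begin{equation}\label{eq:round}
0\le s(v)-w(K_v)-\sum_{u\text{ child of }v}s(u)\le\frac{s(v)+\ell(v)}{D(v)}.
\end{equation}
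The network, count, and budget of a plan are those of its root. A plan is \emph{closed} if its network is valid and has exactly one terminal. Such a network is connected and has even degrees. It therefore yields a tour through the collected locations whose length is at most the budget.

\begin{theorem}[structure theorem]\label{thm:structure}
There is a closed plan with count at least $k$ and budget at most $(1+O(1/r))\cdot\opt$.
\end{theorem}

We prove Theorem~\ref{thm:structure} in Section~\ref{sec:structure}. Before that, we show that errors of the size appearing in \eqref{eq:round} can be afforded at all nodes simultaneously.

\begin{fact}\label{fact:shape}
A downward path in a plan contains at most $3d+1$ nodes of any one scale. Every cell is the cell of $O(1)$ nodes of the plan.
\end{fact}

\begin{proof}
Since $(3/4)^3<1/2$, a path cuts each direction at most three times at one scale. The topmost nodes with a given cell $C$ have disjoint boxes in $C$, with sides at least $\ell(C)/8$. So there are $O(1)$ of them, and each has $O(1)$ descendants of the same scale.
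\end{proof}

For $j\ge0$, let $s_j(v)$ be the sum of the budgets of the topmost nodes of scale at most $2^{-j}\ell(v)$ in the subtree of $v$. In particular, $s_0(v)=s(v)$.

\begin{lemma}\label{lem:tail}
In every plan, $s_j(v)=O\big((3/4)^jM\mu(v)\ell(v)\big)$.
\end{lemma}

\begin{proof}
Every node $x$ has $|U_x|=O(r^{d-1})$, so $w(K_x)+\eta(x)=O(M\ell(x))$. Hence
\[s(x)\le(1+1/\Lambda)\Big(O(M\ell(x))+\sum_{u\text{ child of }x}s(u)\Big).\]
Unfold this inequality. A node of scale $2^{-i}\ell(v)$ in the subtree of $v$ contributes $O(M2^{-i}\ell(v))$, multiplied by at most $(1+1/\Lambda)^{(3d+1)(i+1)}\le(9/8)^{i+1}$.

The cell of such a node is nonempty and lies in $C_v$. It therefore meets a nonempty quadtree descendant of $C_v$ of the same scale. By Lemma~\ref{lem:mass}(a) and Fact~\ref{fact:shape}, there are $O((4/3)^i\mu(v))$ such nodes. Now sum over $i\ge j$, using $\frac12\cdot\frac98\cdot\frac43=\frac34$.
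\end{proof}

\begin{lemma}[total error]\label{lem:error}
Consider a plan with budget $s$ whose root has scale at most $8\,\diam(Q)$, and in which the core of every cell $C_v$ meets $Q$. Then
\[E:=\sum_v\frac{s(v)+\ell(v)}{D(v)}=O\Big(\frac{s+M\cdot\opt}{\Lambda}\Big).\]
\end{lemma}

\begin{proof}
Let $m(u)$ be the budget of $u$ minus the budgets of its children. Then $m(u)\ge0$ and $\sum_um(u)=s$. Say that $u$ is \emph{shallow for $v$} if $u$ is in the subtree of $v$ and $\ell(u)>2^{-h(v)}\ell(v)$. Lemma~\ref{lem:tail} and the definition of thickness give $s_{h(v)}(v)=O(M\ell(v))$. So
\[s(v)+\ell(v)=O(M\ell(v))+\sum_{u\text{ shallow for }v}m(u).\]
We divide by $D(v)\ge\Lambda h(v)^3$ and sum the two terms separately over $v$.

By Lemma~\ref{lem:packing} and Fact~\ref{fact:shape}, the nodes of thickness $h$ have total scale $O(h\cdot\opt)$. The first terms thus contribute $O(M\cdot\opt/\Lambda)\cdot\sum_hh^{-2}$.

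Next, fix $u$. For each $i\ge0$, at most $3d+1$ nodes $v$ on the path from the root to $u$ have scale $2^i\ell(u)$. If $u$ is shallow for such a node, then $h(v)\ge i+1$. The coefficient of $m(u)$ is therefore at most $\sum_{i\ge0}(3d+1)/(\Lambda(i+1)^3)=O(1/\Lambda)$.
\end{proof}

\subsection{Proof of the Structure Theorem}\label{sec:structure}

We turn $\pi$ into a plan from the top down, and we pay for the changes with a potential.

Let $R$ be a box with side lengths $\lambda_1,\dots,\lambda_d$. Let $G$ be a network in $\overline R$ whose edges are linearly ordered. Consider a hyperplane $\{x_j=y\}$ that contains no vertex, and an edge $e$ that crosses it. The \emph{proximity} $\pro_{j,y}(e)$ is the distance from the crossing point of $e$ to the nearest point at which an earlier edge crosses the same hyperplane. It is $\infty$ if there is no such edge. Put $z_{j,y}(e):=r\cdot\pro_{j,y}(e)/\lambda_j$ and $\gamma:=2^{13}\sqrt d$, and define
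\[\Psi(R,G):=w(G)+\frac\gamma r\sum_{j=1}^d\int\sum_{e\text{ crossing }\{x_j=y\}}\frac1{1+z_{j,y}(e)}\,dy .\]
This is a sum of contributions of the edges, with the following two properties.
\begin{enumerate}
\item[(P1)] The contribution of $e$ lies between $w(e)$ and $(1+\gamma d/r)\,w(e)\le2w(e)$.
\item[(P2)] The contribution of $e$ does not increase when other edges are deleted, when new edges are appended at the end of the order, or when the box is replaced by a smaller one.
\end{enumerate}
New edges are always appended at the end. Merging vertices placed at the same point and deleting loops changes neither $w$ nor $\Psi$, and a network that completes a context still does so afterwards. We perform such merges without mention in the networks that serve as inputs to the lemmas and cases below.

\subsubsection{Cutting and Shortcutting}

\begin{lemma}[cutting]\label{lem:cut}
Let $(C,R,B)$ be a subproblem in which $R$ has a side longer than $\ell(C)/2$. Let $G$ be a network in $\overline R$ with terminals $B$ that completes a context $O$. Then there are subproblems $(C,R_1,B_1)$ and $(C,R_2,B_2)$ that form a cut, with $B\subseteq B_1\cup B_2$, and networks $G_i$ in $\overline{R_i}$ with terminals $B_i$, such that:
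\begin{enumerate}
\item[(a)] $G_i$ has a vertex at every point of $R_i$ at which $G$ has one;
\item[(b)] the network obtained by gluing $G_1$ and $G_2$ along $B_1\cap B_2$, taken with terminals $B$, completes $O$;
\item[(c)] $\Psi(R_1,G_1)+\Psi(R_2,G_2)\le\Psi(R,G)+O\big((w(G)+r^{d}\ell(C))/D(C)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell,D,\eta$ for the parameters of $C$, and let $j$ be a direction with $\lambda_j>\ell/2$. Define
\[\Gamma:=\int\sum_{e\text{ crossing }\{x_j=y\}}\min\{z_{j,y}(e),1/z_{j,y}(e)\}\,dy .\]
Let $I$ be the set of multiples of $\eta$ in the middle half of the $j$-th side, so that $|I|\ge D/8$. Choose $t\in I$ and $\xi\in(0,\eta/2)$ independently and uniformly at random. We cut $R$ at $x_j=t$ into a lower box $R_1$ and an upper box $R_2$, with common facet $F$. Both boxes satisfy Definition~\ref{def:sub}.

The hyperplane $x_j=t$ may meet $G$ in an atypical way, so we work with the slab $S:=\{x:|x_j-t|\le\xi\}$. Each point lies in $S$ with probability at most $8/D$. Almost surely, the two bounding hyperplanes of $S$ contain no vertex. For every nonnegative measurable function $f$,
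\begin{equation}\label{eq:avg}
\mathbb E[f(t-\xi)+f(t+\xi)]\le\frac{2}{\eta|I|}\int f\le\frac{16}\ell\int f .
\end{equation}

\paragraph{Splitting $G$.}
Subdivide the edges that cross $F$, and let $X$ be the set of vertices in $F$ after the subdivision. Let $G^-$ consist of the vertices and edges in $\overline{R_1}$. Let $G^+$ consist of the vertices in $\overline{R_2}$ and the remaining edges. Both inherit the order of $G$.

In every direction and for almost every hyperplane, each crossing of $G$ becomes a crossing of exactly one of $G^-$ and $G^+$, and its proximity does not decrease. In direction $j$, the side length shrinks by a factor of at least $4/3$. We have
\[\frac1{1+z}-\frac1{1+4z/3}\ge\frac z{4(1+z)^2}\ge\frac1{16}\min\{z,1/z\}.\]
Hence, for every choice of $t$,
\begin{equation}\label{eq:drop}
\Psi(R_1,G^-)+\Psi(R_2,G^+)\le\Psi(R,G)-\frac{\gamma\,\Gamma}{16r}.
\end{equation}

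\paragraph{Connecting $X$ to a fine set.}
We build a network $H$ in $F$. Start with the part of the subdivided network that lies in $S$, projected orthogonally onto $F$. For each crossing of an edge of $G$ with a bounding hyperplane of $S$, with proximity $\pro$, add one edge from the projection of the crossing point as follows.
\begin{itemize}
\item If $\pro<\ell/r$, join it to the projection of the earlier crossing that realizes the proximity.
\item If $2^i\ell/r\le\pro<2^{i+1}\ell/r$ for some $0\le i\le\log r$, join it to a nearest point of $\grid(F,\ell/(2^ir))$, and put that point into $Z_i$.
\item If $\pro=\infty$, join it to a nearest point of $\grid(F,\eta)$, and put that point into $Z_*$.
\end{itemize}
The cases are exhaustive, since a finite proximity is at most $\ell$. Also join the projection of each terminal in $S$ to a nearest point of $\grid(F,\ell/r)$, and put that point into $Z_0$. Merge coincident vertices, and discard the components that do not meet $X$. This defines $H$. Let $Z$ be the set of points of $Z_*\cup\bigcup_iZ_i$ that are vertices of $H$.

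Every component of $H$ meets $Z$. Indeed, $G$ is valid, so from any point of $X$ we can walk inside $S$ to a terminal or to a crossing with a bounding hyperplane. From a crossing, edges of the first kind lead to earlier and earlier crossings, and finally to one that is joined to a grid point.

The set $Z$ is fine on $F$. Each of the two hyperplanes has at most one crossing of infinite proximity, so $|Z_*|\le2$. The crossings of one hyperplane with proximity at least $2^i\ell/r$ are pairwise at least that far apart. There are thus at most $(r/2^i+1)^{d-1}\le2^{d-1}(r/2^i)^{d-1}$ of them, which gives the bound on $|Z_i|$ for $i\ge1$. For $i=0$, the entire grid has at most $(r+2)^{d-1}\le2^dr^{d-1}$ points.

We now bound $w(H)$. For a crossing of finite proximity, let $z':=r\cdot\pro/\ell$. This number lies between $z/2$ and $z$, where $z=r\cdot\pro/\lambda_j$. The edge added for the crossing has length at most
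\[2\sqrt d\,(\ell/r)\min\{z',1/z'\}\le4\sqrt d\,(\ell/r)\min\{z,1/z\}.\]
By \eqref{eq:avg}, these edges have expected total length at most $64\sqrt d\,\Gamma/r$. The projected part of $G$ has expected length at most $8w(G)/D$. The remaining edges have expected total length $O((|B|+1)\ell/D)$. We may therefore fix $t$ and $\xi$ such that
\begin{equation}\label{eq:H}
w(H)\le\frac{64\sqrt d\,\Gamma}r+O\Big(\frac{w(G)+r^d\ell}D\Big).
\end{equation}

\paragraph{Patching.}
For each vertex of $H$ outside $Z$ that has odd degree in $G^-+H$, take a path in $H$ from that vertex to $Z$. Let $\tilde H$ be $H$ together with a second copy of each edge that lies on an odd number of these paths. Set
\[G_1:=G^-+\tilde H,\qquad G_2:=G^++\tilde H,\qquad B_i:=(B\cap\overline{R_i})\cup Z .\]
The new facet $F$ carries the fine set $Z$. The other facets of $R_i$ inherit fine sets by \eqref{eq:grid}, and the one facet of $R$ that is lost is disjoint from $\overline{R_i}$. So $(C,R_i,B_i)$ is a subproblem. Property (a) is clear.

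For (b), observe that at each point the degrees in $G_1$ and $G_2$ sum, modulo $2$, to the degree in $G$. A vertex of $H$ outside $B\cup Z$ has even degree in $G_1$ by construction, and hence also in $G_2$. All other vertices of $H$ are glued. So the parities are as in $G$. The two copies of any vertex of $H$ are connected through $Z$, and every component of $H$ meets $X$. So connectivity is preserved as well.

For (c), the two copies of $\tilde H$ have total length at most $4w(H)$. By (P1) and (P2), they add at most $8w(H)$ to the potential. Since $\gamma/16=8\cdot64\sqrt d$, the claim follows from \eqref{eq:drop} and \eqref{eq:H}.
\end{proof}

\begin{lemma}[walks]\label{lem:walks}
Let $G$ be a network with terminals $B\neq\emptyset$ that completes $O$. Then the edges of $G$ can be partitioned into at most $2|B|^2$ walks with ends in $B$, some possibly without edges, which together visit all vertices of $G$ and have the following property. Every network with terminals $B$ that is an edge-disjoint union of walks with the same pairs of ends completes $O$.
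\end{lemma}

\begin{proof}
Cut an Euler tour of $G\oplus O$ at every visit to $B$. Each piece lies in $G$ or in $O$. Let $O'$ be the multigraph on $B$ with one edge between the ends of each piece in $O$. Delete its loops, and delete pairs of parallel edges until all multiplicities are at most two. Then $G$ completes $O'$.

Moreover, any network that completes $O'$ completes $O$. This is because the degrees of $O$ and $O'$ have the same parities on $B$, the other vertices of $O$ have even degree and are connected to $B$ in $O$, and vertices adjacent in $O'$ are connected in $O$.

Now take an Euler tour of $G\oplus O'$. Cut it at one visit to each terminal, and remove the at most $|B|(|B|-1)$ edges of $O'$. Add an edgeless walk at each terminal. This gives at most $2|B|^2$ walks. Substituting other walks with the same ends again produces an Euler tour through all terminals.
\end{proof}

Deleting loops and pairs of parallel edges as in this proof turns any multigraph on a point set into a connector. The connector has the same parities and components, and it is no longer. We do this without further mention.

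\subsubsection{Construction}

Let $(C,R,B)$ be a subproblem and $O$ a context for $B$. Call a network with terminals $B$ \emph{feasible} if it lies in $\overline R$, has a vertex at every point of $Q\cap R$, and completes $O$. We describe a recursive procedure. It receives $(C,R,B)$, $O$, and a feasible network $G$ with ordered edges. It returns a plan for $(C,R,B)$ that collects exactly $Q\cap R$ and whose network is feasible. The procedure belongs to the analysis only, and need not be efficient.

Let $v$ be the node under construction, let $\ell=\ell(C)$, and let $\Psi_v$ be the potential $\Psi(R,G)$ of the network received. In each case below we establish
\begin{equation}\label{eq:step}
w(K_v)+\sum_{u\text{ child of }v}\Psi_u\le\Psi_v+\err(v)
\end{equation}
for a suitable error term $\err(v)$, which is zero unless stated otherwise.

We begin with a normalization. Let $w^*$ be the infimum of the lengths of the feasible networks. Pick a feasible network of length at most $w^*+\ell$, order its edges arbitrarily, and substitute it for $G$ if its potential is smaller. By (P1), we then have $w(G)\le\Psi(R,G)\le2(w^*+\ell)$. The network $G_v^*$ that is eventually returned is feasible, so $w^*\le s(v)$. Hence
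\begin{equation}\label{eq:norm}
w(G)\le2\big(s(v)+\ell\big).
\end{equation}

\paragraph{Case 1: $Q\cap R=\emptyset$.}
The node $v$ is a leaf that collects nothing. If $B=\emptyset$, then $G$ is empty, and so is $K_v$. Otherwise, obtain $K_v$ by replacing each walk of Lemma~\ref{lem:walks} with a single edge. Then $K_v$ completes $O$, and $w(K_v)\le w(G)\le\Psi_v$.

\paragraph{Case 2: $Q\cap R\neq\emptyset$ and some side of $R$ is longer than $\ell/2$.}
The node $v$ is a cut with an edgeless connector, and its children $u_1,u_2$ are given by Lemma~\ref{lem:cut}. First recurse on $G_1$, in the context obtained by gluing $O$, $K_v$, and $G_2$. Then recurse on $G_2$, in the context obtained by gluing $O$, $K_v$, and the returned network $G_{u_1}^*$. Both calls receive feasible networks, and $G_v^*$ completes $O$. By Lemma~\ref{lem:cut}(c) and \eqref{eq:norm}, inequality \eqref{eq:step} holds with
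\[\err(v)=O(r^d)\cdot\frac{s(v)+\ell(v)}{D(v)}.\]

In the remaining cases, all sides of $R$ are at most $\ell/2$ and there is a point $q\in Q\cap R$. In particular, $G$ is nonempty and $B\ne\emptyset$. Let $C':=C(q,\ell/2)$. By Fact~\ref{fact:cells}, we have $C'\subseteq C$, and $R$ lies in the core of $C'$.

\paragraph{Case 3: $C'$ is active.}
Then $C'$ is a successor of $C$, so $\eta(C')$ divides $\eta(C)$. By \eqref{eq:grid}, $(C',R,B)$ is a subproblem. The node $v$ is a descent with an edgeless connector, and we recurse on $(C',R,B)$ with the same $G$ and $O$.

\paragraph{Case 4: $q$ is the only location in $C'$.}
The node $v$ is a leaf that collects $q$. We proceed as in Case~1, except that one walk visiting $q$ is replaced by two edges through $q$. Again $w(K_v)\le w(G)\le\Psi_v$.

\paragraph{Case 5: $C'$ is inactive and $\delta:=\delta(C')>0$.}
The point $p:=p_{C'}$ is within distance $\delta<\ell(C')$ of $q$, so it lies in the core of $C'$. Hence $C''=C(p,\ell'')$ is a successor of $C$, where $8d\delta\le\ell''<16d\delta=O(\ell/\Lambda)$. Let $R'':=R\cap\cube(p,\ell'')$, and let $b$ be a corner of $R''$.

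The cube contains all points within distance $\ell''/8$ of $q$, and $R$ contains $q$ and has sides at least $\ell/8$. So the sides of $R''$ lie in $[\ell''/8,\ell'']$. Its corners are in $\eta(C'')\Z^d$, and it lies in the core of $C''$. Thus $(C'',R'',\{b\})$ is a subproblem. Also $Q\cap R''=Q\cap R$, because $Q\cap R\subseteq P\cap C'$. The node $v$ is a descent to this subproblem.

We construct $K_v$ and a network $G''$ from the walks of Lemma~\ref{lem:walks}. Consider a walk from $y$ to $y'$.
\begin{itemize}
\item If it does not visit $Q\cap R$, put the edge $yy'$ into $K_v$.
\item Otherwise, let $q_1$ and $q_2$ be its first and last visits to $Q\cap R$. Put the edges $yb$ and $by'$ into $K_v$. Put into $G''$ the edges $bq_1$ and $q_2b$, and the subwalk from $q_1$ to $q_2$. In this subwalk, whenever the stretch between two consecutive visits to $Q\cap R$ has length greater than $2d\delta$, replace it by a single edge.
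\end{itemize}
The stretches that are kept stay within distance $(d+1)\delta\le\ell''/4$ of $p$, so $G''$ lies in $\overline{R''}$. It is a union of closed walks through $b$, and it visits all of $Q\cap R$. By Lemma~\ref{lem:walks}, $K_v$ completes $O$. Hence $G''$ is feasible in the context $K_v\oplus O$, and we recurse on it. The edges kept from $G$ retain their order.

By (P2), the kept edges do not gain potential. An edge replacing a stretch has length at most $d\delta$. By (P1), it contributes less than the length of that stretch. The edges of $K_v$ are paid for by the discarded walks and the discarded ends of walks, up to $O(\ell'')$ per walk. The edges at $b$ in $G''$ also contribute $O(\ell'')$ per walk. There are $O(M)$ walks, so \eqref{eq:step} holds with
\[\err(v)=O(M\ell(C')/\Lambda).\]

The recursion terminates, since all its cells are active and a path contains at most $3d+1$ nodes of each scale.

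\subsubsection{Analysis}

Take any $q\in Q$, and let $\ell_0$ be the least scale with $\ell_0\ge4\,\diam(Q)$. The box $R_0:=\cube(q,\ell_0)$ contains $\pi$. The cell $C_0:=C(q,\ell_0)$ is active, since $\ell_0<8\,\diam(Q)$. Let $b$ be a point of $\eta(C_0)\Z^d$ nearest to $q$. Let $G$ be $\pi$ together with two copies of the edge $qb$, and let $O$ be the single vertex $b$. Run the procedure on $(C_0,R_0,\{b\})$. It returns a closed plan that collects $Q$, so the count is at least $k$. By (P1), the initial potential is at most $(1+O(1/r))\opt$.

Every node either has a box that meets $Q$, or is a child of a cut whose box meets $Q$. So the core of every cell of the plan meets $Q$, and Lemma~\ref{lem:error} applies. Let $s$ and $E$ be as in that lemma.

The errors of Case~2 sum to $O(r^dE)$. Each cell $C'$ of Case~5 is $5$-thin, has a point of $Q$ in its core, and arises from $O(1)$ nodes. By Lemma~\ref{lem:packing}, the errors of Case~5 sum to $O(M\cdot\opt/\Lambda)$. Summing \eqref{eq:round} and \eqref{eq:step} over all nodes, we obtain
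\[s\le E+\sum_vw(K_v)\le(1+O(1/r))\opt+O(r^dE)+O(M\cdot\opt/\Lambda).\]
By Lemma~\ref{lem:error}, $r^dE=O(r^{-3d}s+r^{-d}\opt)$. Rearranging gives $s\le(1+O(1/r))\opt$, which proves Theorem~\ref{thm:structure}.\qed

\subsection{Algorithm and Proof of Theorem~\ref{thm:DP}}\label{sec:algo}

\subsubsection{Construction}

Say that two partitions of a set $U$ \emph{fit} if their only common coarsening is $\{U\}$.

\begin{lemma}[{\cite[Theorem~3.7]{BCKN15}}]\label{lem:rank}
Given a family $\mathcal A$ of partitions of a nonempty set $U$ with nonnegative integer weights, one can deterministically compute, in time polynomial in $|\mathcal A|$ and $2^{|U|}$, a subfamily $\mathcal A'$ of size at most $2^{|U|}$ with the following property. For every partition $\Pi$ of $U$, the minimum weight of a member that fits $\Pi$ is the same in $\mathcal A'$ as in $\mathcal A$.
\end{lemma}

The \emph{signature} of a valid network with terminals $U$ consists of its set of odd-degree vertices and the partition of $U$ by its components. Suppose that $U\neq\emptyset$ and that a context $O$ is completed by some network. Then a valid network completes $O$ if and only if its odd-degree vertices are those of $O$, and its partition fits the partition of $U$ by the components of $O$.

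Given valid networks with real scores, we replace the scores by their ranks and apply Lemma~\ref{lem:rank} separately for each set of odd-degree vertices. We call this operation \texttt{reduce}. It keeps at most $4^{|U|}$ networks. For every context, it preserves the best score among the networks that complete that context. If $U=\emptyset$, only the empty network is valid, and we keep a best candidate.

\paragraph{Connectors.}
For a point set $U$, we compute a family $\mathcal K(U)$ of connectors, regarded as networks with terminals $U$. Start with the edgeless connector and process the pairs of points one at a time. Extend each current connector by zero, one, and two copies of the pair, and then apply \texttt{reduce}, preferring smaller length. This takes $2^{O(|U|)}$ time.

Whenever a connector on $U$ completes a context, so does a member of $\mathcal K(U)$ that is no longer. This follows by induction on the pairs, treating the edges on the unprocessed pairs as part of the context.

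\paragraph{Tables.}
We process the subproblems by increasing scale and, within a scale, by increasing volume of the box. For each subproblem $(C,R,B)$, we compute a table $\mathcal R[C,R,B]$ of plans as follows.
\begin{enumerate}
\item Enumerate all choices in Definition~\ref{def:plan} for the type of the root $v$, the subproblems of its children, and the collected location.
\item For each choice, enumerate all combinations of one plan from the table of each child and one connector from $\mathcal K(U_v)$. Keep the resulting plans whose network is valid.
\item Group these plans by budget. Apply \texttt{reduce} to each group, preferring larger count.
\end{enumerate}
A table entry stores its signature, budget, count, connector, and pointers to its children. Validity and the signature of a combination are determined by the connector and the signatures of the children.

Finally, among all closed plans in the tables with count at least $k$, we choose one of least budget. We unfold its network, compute an Euler tour, and shortcut this tour to the collected locations.

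\subsubsection{Analysis}

\begin{lemma}\label{lem:dp}
If the network of a plan for $(C,R,B)$ completes a context $O$, then $\mathcal R[C,R,B]$ contains a plan whose network completes $O$, whose budget is no larger, and whose count is no smaller.
\end{lemma}

\begin{proof}
We use induction on the height of the plan. The network of a child of the root $v$ completes the context formed by $O$, $K_v$, and the network of the other child, if there is one. We may thus replace the children, one after the other, by plans from their tables. Next, $K_v$ completes the context formed by $O$ and the networks of the new children. So we may replace it by a member of $\mathcal K(U_v)$ that is no longer.

The resulting network completes $O$ and is therefore valid. The count has not decreased, and the budget has not increased, because rounding up is monotone. This plan is produced in Step~2. Step~3 keeps a plan of the same budget and no smaller count whose network completes $O$.
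\end{proof}

\begin{lemma}\label{lem:time}
The algorithm runs in time $2^{O(r^{d-1})}n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tail}, a plan whose root has cell $C$ has budget $O(M\mu(C)\ell(C))$. Only the first $O(D(C)\log(M\mu(C)D(C)))=O(D(C)^2)$ budgets of $C$ can therefore occur. So each table of $C$ has at most $D(C)^22^{O(r^{d-1})}$ entries.

Let $\hat D(C)$ be the largest precision among $C$ and its successors. A leaf has $O(1)$ choices for the collected location. By Lemma~\ref{lem:count}, Steps~1 and~2 generate $\hat D(C)^{O(1)}2^{O(r^{d-1})}$ candidates over all subproblems of $C$. All the work for $C$, including lookups by linear search, is polynomial in this quantity. Each cell is a successor of $O(1)$ cells (Lemma~\ref{lem:succ}), so for any constant $c$,
\[\sum_C\hat D(C)^c=O\Big(\sum_CD(C)^c\Big)\le r^{O(1)}n\]
by Lemma~\ref{lem:moments}.

The preprocessing of Lemma~\ref{lem:compute} takes $r^{O(1)}n$ time. The network of the chosen plan has size $r^{O(1)}n$, by Fact~\ref{fact:shape} and Lemma~\ref{lem:mass}(b).
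\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DP}]
Apply Lemma~\ref{lem:dp} to the plan of Theorem~\ref{thm:structure}, with the one-vertex context. The tables contain a closed plan with count at least $k$ and budget at most $(1+O(1/r))\opt$. The output tour therefore visits at least $k$ points and has at most this length. For a suitable $r=\Theta(1/\eps)$, its length is at most $(1+\eps)\opt$, and Lemma~\ref{lem:time} gives the running time.
\end{proof}

\begin{remark}
The tables do not depend on $k$. For a well-rounded instance, one run of the dynamic program thus contains a $(1+\eps)$-approximate solution for every $k$ with $\opt>0$.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:compute}}\label{app:cells}

Let $\ell_{\max}$ be the least scale greater than $\Lambda L$. There are $5^d$ nonempty cells of this scale, which we call roots. Every nonempty cell of smaller scale descends from exactly one root. We need only the scales from $1/8$ to $\ell_{\max}$.

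We first show that, for any list of $N$ cells in this range, the values $\mu$, $\delta$, and $p_C$ can be computed in $r^{O(1)}(n+N)$ time. We use the standard construction of compressed quadtrees for polynomially bounded coordinates; see, e.g.,~\cite{Cha08}.

Add to the list the $O(n)$ nonempty cells of scale $1/8$. Assign each listed cell to its root by testing the $5^d$ candidates; a cell that descends from none of them is empty. Encode a cell by its path from the root. This is a string of $O(\log n+\log r)$ bits, obtained by interleaving the bits of its coordinates. With lookup tables on blocks of $\Theta(\log n)$ bits, the code of a cell and the longest common prefix of two codes can be computed in $r^{O(1)}$ time. Radix sort arranges the cells in depth-first order. One scan with a stack then builds the tree formed by the listed cells and their lowest common ancestors.

A bottom-up pass over this tree gives the bounding box of $P\cap C$ and the point $p_C$ for each of its cells $C$. It also gives the masses. Indeed, going up $i$ levels without gaining a location turns a mass $\mu\ge1$ into $\max\{1,(3/4)^i\mu\}$, and the powers of $3/4$ can be tabulated.

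We apply this procedure three times. With the empty list, it finds the branching cells of scale at most $\ell_{\max}$. With the ancestors of these cells up to $\lceil\log(5\Lambda)\rceil$ levels higher, and of scale at most $\ell_{\max}$, it finds all active cells, by the proof of Lemma~\ref{lem:mass}(b). With the $6^d$ cells of half the scale inside each active cell, it provides the data of Definition~\ref{def:succ}. One more radix sort links each active cell to its successors.

Finally, $h(C)$ is computed from $\mu(C)$ in $O(h(C))$ steps, and the precisions are computed by decreasing scale. By Lemmas~\ref{lem:mass}(b) and~\ref{lem:moments}, the total time is $r^{O(1)}n$.\qed

\end{document}
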